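\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\tp}{type}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The Graham--Pollak bound is exact for large blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The length of a Graham--Pollak addressing of a graph is at least the number
of negative eigenvalues of its distance matrix. We show that this bound is
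attained by all sufficiently large blowups of every connected graph $G$. The
optimal length is the number of vertices minus the number of positive roots
of the univariate blowup-polynomial $u_G$ of Choudhury and Khare. The result
extends to multigraphs. Its one-vertex case proves a 1993 conjecture of
de~Caen, Gregory, and Pritikin: for every $\lambda$ and all large $n$, the
complete multigraph $\lambda K_n$ can be partitioned into $n-1$ complete
bipartite graphs.
\end{abstract}

\noindent\textbf{Keywords:} distance matrix, blowup-polynomial, squashed cube,
biclique partition, eigensharp graph

\bigskip

In 1971, Graham and Pollak~\cite{GP} proposed to label the vertices of a
connected graph $G$ by words in the symbols $0,1,*$, so that the distance
between two vertices is the number of positions where one word has $0$ and the
other has $1$. Write $N(G)$ for the least length of such an \emph{addressing}.
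Their study of the distance matrix $D_G$ grew out of the following
inequality, which they credit to Witsenhausen: \textit{$N(G)$ is at least the
number of negative eigenvalues of $D_G$, and at least the number of positive
ones.} In the other direction, Winkler~\cite{Winkler} proved their squashed
cube conjecture, $N(G)\le |V(G)|-1$.

Since then, a recurring question has been when the eigenvalue bound is exact.
Following~\cite{KRW}, such cases are called \emph{eigensharp}. Trees, cycles,
and complete graphs are eigensharp~\cite{GP}, as are Hamming
graphs~\cite{CEMVV}, but the Petersen graph is not~\cite{EGV}. Fujii and
Sawa~\cite{FS} found $N(G)$ for all complete bipartite graphs. For complete
multipartite graphs the known bounds are far apart; see Alon, Cioab\u{a},
Gilbert, Koolen, and McKay~\cite{ACGKM}. The question has remained open even
for $n$ points at a common distance $\lambda$. De~Caen, Gregory, and
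Pritikin~\cite{dCGP} conjectured that the bound $n-1$ is then attained for all
large $n$, and proved this for $\lambda\le18$. Rohatgi, Urschel, and
Wellens~\cite{RUW} obtained the asymptotic value $(1+o(1))n$ for every
$\lambda$.

Complete multipartite graphs and equilateral spaces are both blowups, and this
is our point of departure. Choudhury and Khare~\cite{CK-fpsac,CK-blowup}
showed that the distance determinants of all blowups of a graph $G$ are
governed by a single real-stable polynomial, whose diagonal specialization is
denoted $u_G$. They asked whether the invariants arising in this way are
related to classical ones.

This note shows that $u_G$ solves the addressing problem for all large blowups
of every graph $G$: these blowups are always eigensharp. The same theorem
settles the de~Caen--Gregory--Pritikin conjecture. Section~\ref{Smain} states
the theorem and derives its consequences. Sections~\ref{Sstars}
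and~\ref{Sbuild} construct the optimal addressings.

\section{Addressing the blowups of a graph}\label{Smain}

It is convenient to treat the coordinates of an addressing one at a time.

\begin{defn}
A \emph{biclique} on a finite set $V$ is an ordered pair $(X,Y)$ of disjoint,
possibly empty, subsets of $V$, called its \emph{sides}. It \emph{covers} the
pairs $\{x,y\}$ with $x\in X$ and $y\in Y$. Let $D\in\Z_{\ge0}^{V\times V}$ be
symmetric with zero diagonal. Then $\bp(D)$ denotes the least length of a list
of bicliques that covers each pair $\{x,y\}$ exactly $D_{xy}$ times.
\end{defn}

Thus $N(G)=\bp(D_G)$: the sides of the $i$th biclique consist of the vertices
whose $i$th symbol is $0$ and $1$, respectively. We write $n_+(A)$ and
$n_-(A)$ for the numbers of positive and negative eigenvalues of a real
symmetric matrix $A$.

\begin{defn}
A symmetric integer matrix $M=(m_{vw})_{v,w=1}^k$ is \emph{admissible} if
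$m_{vw}\ge1$ and $m_{vv}\ge2$ for all $v,w$. A \emph{typed set} is a finite
set whose elements carry types in $\{1,\dots,k\}$. For elements $x,y$ of a
typed set, put $m(x,y):=m_{\tp(x),\tp(y)}$.

Given $\bn=(n_1,\dots,n_k)\in\Z_{>0}^k$, let $V$ be a typed set with $n_v$
elements of type $v$, and put $K:=|V|=\sum_v n_v$. The \emph{blowup} $M[\bn]$
is the $V\times V$ matrix with zero diagonal and with off-diagonal entries
$m(x,y)$.
\end{defn}

There are two basic examples. If $M=(\lambda)$, then $M[n]$ is the adjacency
matrix of the complete multigraph $\lambda K_n$. If $G$ is a connected graph
on $k\ge2$ vertices, then $M_G:=D_G+2\Id_k$ is admissible, and $M_G[\bn]$ is
the distance matrix of the blowup graph $G[\bn]$. This graph has $n_v$ copies
of each vertex $v$, and copies of $v,w$ are adjacent exactly when $v,w$ are.
Here is our main result.

\begin{theorem}\label{Tmain}
For every admissible matrix $M$ there is an integer $n_0(M)$ such that
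\[
\bp(M[\bn])\;=\;n_-(M[\bn])\;=\;K-n_+(M)
\qquad\text{whenever }\min_v n_v\ge n_0(M).
\]
\end{theorem}

One half is the classical eigenvalue bound. For every $\bn$,
\begin{equation}\label{Elower}
\bp(M[\bn])\;\ge\;n_-(M[\bn])\;\ge\;K-n_+(M).
\end{equation}
To see this, let $s(\xi)\in\R^k$ list the sums of $\xi\in\R^V$ over the $k$
types. Then
\[
\xi^TM[\bn]\,\xi=s(\xi)^TM\,s(\xi)-\sum_{x\in V}m(x,x)\,\xi_x^2.
\]
This form is negative definite on the subspace where $s(\xi)$ is orthogonal to
the positive eigenspaces of $M$, which gives the second inequality. If
bicliques $(X_i,Y_i)$, $1\le i\le b$, realize $M[\bn]$, then the form equals
$2\sum_i(\sum_{x\in X_i}\xi_x)(\sum_{y\in Y_i}\xi_y)$. So it vanishes on a
subspace of codimension at most $b$, which gives the first inequality.

The content of Theorem~\ref{Tmain} is therefore the construction of
$K-n_+(M)$ suitable bicliques. Before giving it, we record three applications.

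\begin{cor}[The de~Caen--Gregory--Pritikin conjecture]\label{Cdcgp}
For every $\lambda\ge1$ and all sufficiently large $n$, the least number of
complete bipartite graphs that partition the edges of $\lambda K_n$ is $n-1$.
\end{cor}

\begin{proof}
The case $\lambda=1$ is the Graham--Pollak theorem. Otherwise take
$M=(\lambda)$.
\end{proof}

Next, recall from~\cite{CK-fpsac} that the univariate blowup-polynomial is
$u_G(n)=\det(nM_G-2\Id_k)$. Let $r_G$ be the number of its positive roots,
counted with multiplicity.

\begin{cor}\label{Cgraph}
Let $G$ be a connected graph with at least two vertices. If all $n_v$ are
sufficiently large, then $G[\bn]$ is eigensharp, and
\[
N(G[\bn])=\sum_v n_v-r_G .
\]
The saving $r_G$ is at least the clique number of $G$ and at most $\deg u_G$.
It equals $\deg u_G$ if and only if $G$ is complete multipartite.
\end{cor}

\begin{proof}
The roots of $u_G$ are the numbers $2/\alpha$, where $\alpha$ runs over the
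nonzero eigenvalues of $M_G$. Hence $r_G=n_+(M_G)$ and
$\deg u_G=\operatorname{rank}M_G$, and Theorem~\ref{Tmain} gives the formula.
A clique indexes a positive definite principal submatrix $\Id+\one\one^T$ of
$M_G$, so its size is at most $r_G$. Finally, $r_G=\deg u_G$ says that $M_G$
is positive semidefinite. By~\cite[Section 2.1]{CK-fpsac}, this holds exactly
for the complete multipartite graphs.
\end{proof}

\begin{example}
For $G=K_2$ we get $N(K_{a,b})=a+b-2$ for large $a,b$, in agreement
with~\cite{FS}. For $G=K_3$ we get $N(K_{a,b,c})=a+b+c-3$ for large $a,b,c$.
For the Petersen graph, $M_G$ has eigenvalues $17,2,-1$ with multiplicities
$1,4,5$. Thus its large blowups have $N=K-5$, although the graph itself needs
$6$ coordinates for its $10$ vertices~\cite{EGV}.
\end{example}

For complete multipartite graphs there is also a version that is uniform in
the number of parts.

\begin{cor}
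For every $\varepsilon>0$ there is an $a_0$ with the following property. If
$H$ is a complete multipartite graph with $K$ vertices and $k\ge2$ parts, all
of size at least $a_0$, then $K-k\le N(H)\le K-(1-\varepsilon)k$.
\end{cor}

\begin{proof}
The lower bound is~\eqref{Elower}. For the upper bound we group the parts, as
in~\cite{ACGKM}. Fix an integer $h>1/\varepsilon$, and form
$s=\lceil k/h\rceil$ groups of at most $h$ parts each. Apply
Theorem~\ref{Tmain} to the matrices $\Id+\one\one^T$ of orders at most $h$. If
$a_0$ is large, this realizes the distances within the groups by $K-k$
bicliques in total. Another $s-1<\varepsilon k$ bicliques, each joining one
group to all later ones, realize the remaining distances.
\end{proof}

For the rest of this note we \textbf{fix} an admissible matrix $M$, and put
\[
r:=n_+(M)\ge1,\qquad \mu:=\max_{v,w}m_{vw},\qquad \lambda:=m_{11}\ge2 .
\]

\section{Stars that are balanced along a forest}\label{Sstars}

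Our first goal is to partition one fixed blowup of $M$ into stars, that is,
bicliques $(\{c\},Q)$ with a single \emph{center} $c$. The number of stars
will not matter. What matters is that all the vectors $\one_Q-\one_{\{c\}}$
lie in one subspace of codimension $r$, in the following strong sense.

\begin{defn}
Let $T$ be a forest on a typed set $U$. A star $(\{c\},Q)$ on $U$ is
\emph{$T$-balanced} if there are disjoint sets $F^+,F^-$ of edges of $T$ such
that
\begin{equation}\label{Ebalanced}
\one_{\{c\}}(u)+\deg_{F^+}(u)\;=\;\one_Q(u)+\deg_{F^-}(u)\;\le\;m_{1,\tp(u)}
\qquad\text{for all }u\in U.
\end{equation}
\end{defn}

\begin{proposition}\label{Pstars}
There exist a typed set $U$, a forest $T$ on $U$ with exactly $r$ components,
and a list of $T$-balanced stars, such that:
\begin{enumerate}
\item every pair $\{u,u'\}\subset U$ is covered exactly $m(u,u')$ times;
\item every $u\in U$ is the center of at least $2\mu$ stars in the list.
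\end{enumerate}
\end{proposition}

The proof uses two standard facts about flows. The second is a case of the
integer decomposition theorem of Baum and Trotter~\cite{BT}. To \emph{round} a
real number means to replace it by its floor or its ceiling.

\begin{lemma}\label{Lflow}
Let $\varphi$ be a real-valued function on the arcs of a finite digraph.
\begin{enumerate}
\item The values of $\varphi$ can be rounded in such a way that the net
outflow at every node is also rounded.
\item Suppose $\varphi$ is an integer circulation with
$sa\le\varphi\le sb$, where $s\in\Z_{>0}$ and $a,b$ are integer-valued
functions on the arcs. Then $\varphi$ is a sum of $s$ integer circulations,
each lying between $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the incidence matrix of a digraph is totally
unimodular; see~\cite[Chapter 19]{Schrijver}. For (2), use (1) to round
$\varphi/s$ to a circulation $\varphi_1$. Then $a\le\varphi_1\le b$ and
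$(s-1)a\le\varphi-\varphi_1\le(s-1)b$, so we can induct on $s$.
\end{proof}

\subsection{The forest, and an orientation of the blowup}

Diagonalizing $M$ over $\mathbb{Q}$ and clearing denominators, we find
$\sigma_1,\dots,\sigma_r\in\Z^k$ with
\[
\sigma_a^TM\sigma_a\ge1,\qquad \sigma_a^TM\sigma_b=0\quad(a\ne b).
\]
Let $C$ be the largest of the integers $\|\sigma_a\|_1$ and
$\|M\sigma_a\|_\infty$. Let $t$ be an even integer, large in terms of $C$ and
$\mu$, and put $\gamma:=3Ct$.

A \emph{cluster of color $a$} is a typed set $\Gamma$ of size $\gamma$, with
signs $z_u=\pm1$, formed as follows. For each $v$, take $t|(\sigma_a)_v|$
elements of type $v$ having the sign of $(\sigma_a)_v$. The number of
remaining elements, $\gamma-t\|\sigma_a\|_1$, is positive and even. Give them
type $1$, and give half of them each sign. Thus
\begin{equation}\label{Esums}
\sum_{u\in\Gamma,\ \tp(u)=v}z_u=t(\sigma_a)_v\qquad\text{for all }v.
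\end{equation}
Choose two elements of type $1$ with opposite signs, and call them the
\emph{hubs} of $\Gamma$. Join the hubs by an edge. Attach every other element,
as a \emph{leaf}, to the hub whose sign is opposite to its own.

Let $U$ be the disjoint union of $\gamma+1$ clusters of each of the $r$
colors. In each color, call the positive hub of the first cluster the
\emph{root}, and join it to the negative hub of every other cluster of that
color. We obtain a forest $T$ with one component per color, in which every
edge joins elements of opposite signs. In each cluster, the hub nearer to the
root is called \emph{upper}, and the other \emph{lower}. A root is itself an
upper hub.

An \emph{orientation} is a function $\theta\ge0$ on ordered pairs of distinct
elements of $U$, satisfying $\theta(u,u')+\theta(u',u)=m(u,u')$. Given one,
write
\[
w(u,u'):=z_uz_{u'}\,\theta(u,u'),\qquad
w(u,S):=\sum_{u'\in S\setminus\{u\}}w(u,u')\quad(S\subset U).
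\]

\begin{lemma}\label{Lorient}
There is an integer-valued orientation with the following properties, for
every $u\in U$ and every cluster $\Gamma$.
\begin{enumerate}
\item If $u$ and $\Gamma$ have different colors, then $w(u,\Gamma)=0$.
\item If $u$ is the lower hub of $\Gamma$, then $\theta(u,u')=0$ for all
$u'\in\Gamma\setminus\{u\}$.
\item In all other cases, $w(u,\Gamma)\ge\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a real-valued orientation. Let $\Gamma\ne\Gamma'$ be clusters of
colors $a,b$. For $u\in\Gamma$, set
\[
\beta(u):=z_u\sum_{u'\in\Gamma'}m(u,u')z_{u'}=t\,z_u\,(M\sigma_b)_{\tp(u)},
\]
and define $\beta$ on $\Gamma'$ symmetrically. Then $|\beta|\le Ct$.
By~\eqref{Esums}, the sum of $\beta$ over either cluster is
$t^2\sigma_a^TM\sigma_b$. For $u$ in one of these clusters and $u'$ in the
other, put
\[
\theta(u,u'):=\frac{m(u,u')}{2}+z_uz_{u'}\,\frac{\beta(u')-\beta(u)}{2\gamma}.
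\]
The second term is antisymmetric and has absolute value at most $1/3$, so
these values are allowed. For $u\in\Gamma$,
\[
w(u,\Gamma')=\frac{\beta(u)}2+\frac{t^2\sigma_a^TM\sigma_b}{2\gamma}
-\frac{\beta(u)}2=\frac{t}{6C}\,\sigma_a^TM\sigma_b .
\]
This is zero if $a\ne b$, and at least $\mu$ if $a=b$. The same holds with
$\Gamma$ and $\Gamma'$ interchanged.

Now consider a single cluster $\Gamma$, of color $a$ and with lower hub $o$.
For $u\in\Gamma^\circ:=\Gamma\setminus\{o\}$, put $\theta(o,u):=0$ and
$\theta(u,o):=m(u,o)$, and this time define
\[
\beta(u):=2z_uz_o\,m(u,o)+z_u\sum_{u'\in\Gamma^\circ\setminus\{u\}}m(u,u')z_{u'} .
\]
This differs from $t\,z_u(M\sigma_a)_{\tp(u)}$ by at most $2\mu$. Hence
$|\beta|\le Ct+2\mu\le(\gamma-1)/2$, and the sum of $\beta$ over
$\Gamma^\circ$ is at least $t^2-Ct-2\mu\gamma$. For distinct
$u,u'\in\Gamma^\circ$, put
\[
\theta(u,u'):=\frac{m(u,u')}{2}
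+z_uz_{u'}\,\frac{\beta(u')-\beta(u)}{2(\gamma-1)}\;\ge\;0 .
\]
The same cancellation as before shows, for $u\in\Gamma^\circ$ and large $t$,
that
\[
w(u,\Gamma)=\frac{1}{2(\gamma-1)}\sum_{u'\in\Gamma^\circ}\beta(u')\ge\mu .
\]

It remains to round. We treat each pair of clusters, and each single cluster,
separately. Direct each relevant pair $\{u,u'\}$ arbitrarily, say from $u$ to
$u'$, and give this arc the value $\varphi=w(u,u')$. Then
$w(u',u)=z_uz_{u'}m(u,u')-\varphi$. So each of the sums $w(u,\Gamma)$ under
consideration is a fixed integer plus the net outflow of $\varphi$ at $u$.
The conditions $\theta\ge0$ and (1)--(3) impose integer bounds on the values
and net outflows of $\varphi$. They are therefore preserved by the rounding in
Lemma~\ref{Lflow}(1).
\end{proof}

\subsection{Splitting the orientation into stars}

\begin{proof}[Proof of Proposition~\ref{Pstars}]
Take $U,T$ as above and $\theta$ from Lemma~\ref{Lorient}. Fix $c\in U$, and
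put $s:=w(c,U)$. By the lemma, $w(c,\Gamma)\ge0$ for every cluster $\Gamma$,
and
\[
s\ge\mu\gamma\ge2\mu .
\]
It suffices to find $s$ stars with center $c$, all $T$-balanced, such that
each $u\ne c$ occurs in exactly $\theta(c,u)$ of them. Doing this for all $c$
gives (1) and (2).

Define supplies by $y(u):=w(c,u)$ for $u\ne c$, and $y(c):=-s$. By
Lemma~\ref{Lorient}(1), they sum to zero on every component of $T$. Hence
there is a unique flow on $T$ with net outflow $y(u)$ at each $u$, and it is
integral. We write $y(S):=\sum_{u\in S}y(u)$.

\smallskip
\emph{Claim 1: every edge carries at most $s$ units.}
An edge carries $|y(S)|$ units, where $S$ is the set that it cuts off from the
root. This set is a leaf, or a lower hub together with its leaves, or a whole
cluster. In particular, $|w(c,S)|\le\mu\gamma\le s$, which settles the case
$c\notin S$.

If $c\in S$, then $y(S)=w(c,S)-s$, so we need only show $w(c,S)\ge0$. This is
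clear if $S=\{c\}$, if $S$ is a cluster, or if $c$ is a lower hub. In the
remaining case, $S$ consists of the lower hub of a cluster $\Gamma$ and its
leaves, one of which is $c$. The set $\Gamma\setminus S$ consists of the upper
hub and of leaves whose sign is $-z_c$. Thus $w(c,\Gamma\setminus S)\le\mu$,
and $w(c,S)\ge w(c,\Gamma)-\mu\ge0$.

\smallskip
Define the \emph{throughput} at $u$ to be $\max(y(u),0)$ plus the flow
entering $u$ along edges.

\smallskip
\emph{Claim 2: the throughput is at most $s$ at a leaf, and at most $2s$ at a
hub.}
At a leaf $u$ it equals $|y(u)|\le s$. Let $u$ be a hub of a cluster $\Gamma$.
Its throughput is $\sum_S\max(y(S),0)$, where $S$ runs over $\{u\}$ and the
branches of $T$ at $u$. Every other cluster of the same color lies within a
single branch. So the throughput is at most
\[
\sum_{u'\in\Gamma}\max(y(u'),0)+\sum_{\Gamma'\ne\Gamma}\max(y(\Gamma'),0)
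\;\le\;\mu\gamma+\sum_{\Gamma'}w(c,\Gamma')\;\le\;2s .
\]

Now form a network. Replace each $u\in U$ by an arc
$u_{\rm in}\to u_{\rm out}$, of capacity $1$ if $u$ is a leaf and $2$ if $u$
is a hub. For each edge carrying positive flow from $u$ to $u'$, add an arc
$u_{\rm out}\to u'_{\rm in}$ of capacity $1$. Add a node $\infty$, with an arc
$\infty\to u_{\rm in}$ whenever $y(u)>0$, and an arc $u_{\rm out}\to\infty$
whenever $y(u)<0$, all of capacity $1$. The arc $c_{\rm out}\to\infty$ has
lower bound $1$, and all other arcs have lower bound $0$.

Our flow gives an integer circulation in this network. By the two claims, it
respects $s$ times these bounds. Lemma~\ref{Lflow}(2) splits it into $s$
integer circulations that respect the bounds themselves.

Fix one summand. Let $Q$ consist of those $u\ne c$ whose arc to or from
$\infty$ is used. In this summand, the net outflow from any $u$ along the
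edges of $T$ is $z_cz_u(\one_Q(u)-\one_{\{c\}}(u))$. If an edge carries a unit
from $u$ to $u'$, put it in $F^+$ or $F^-$ according to the sign of
$z_cz_u=-z_cz_{u'}$. Then
\[
\deg_{F^+}(u)-\deg_{F^-}(u)=\one_Q(u)-\one_{\{c\}}(u)\qquad\text{for all }u,
\]
which is the equality in~\eqref{Ebalanced}. The two sides of that equality add
up to the flow entering $u_{\rm in}$ plus the flow leaving $u_{\rm out}$.
Hence each of them equals the flow on $u_{\rm in}\to u_{\rm out}$. This is at
most $1\le m_{1,\tp(u)}$ at a leaf, and at most $2\le m_{11}$ at a hub, which
has type $1$. So $(\{c\},Q)$ is $T$-balanced. Finally, each $u\ne c$ lies in
$Q$ for exactly $|y(u)|=\theta(c,u)$ of the summands.
\end{proof}

\section{From balanced stars to an optimal addressing}\label{Sbuild}

Proposition~\ref{Pstars} uses far too many bicliques. We now show that in a
larger blowup, the new vertices pay for all of them. The reason is the
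following identity, in which $\xi_Q:=\sum_{u\in Q}\xi_u$:
\[
\xi_c\,\xi_Q-\tau^2=(\xi_c-\tau)(\xi_Q+\tau)+\tau\,(\xi_Q-\xi_c).
\]
New vertices supply negative squares $-\tau^2$, each of which costs one
product in any case. The identity merges a star into that product. If the star
is $T$-balanced, then the error $\tau(\xi_Q-\xi_c)$ can be absorbed by one
product per edge of $T$, shared among all the stars.

We need two lemmas to carry this out with bicliques. The first supplies the
negative squares. It uses the signed hypercube matrix from Huang's proof of
the sensitivity conjecture~\cite{Huang}. Design-theoretic constructions of
biclique partitions of $\lambda K_n$ go back to~\cite{dCGP}.

\begin{lemma}\label{Lblock}
Let a set of $2^{\lambda+1}$ points be partitioned into $2^\lambda$
two-element sets, called \emph{couples}. There are $2^\lambda$ bicliques on
this set such that:
\begin{enumerate}
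\item each couple either misses a given biclique, or has one point on each of
its sides;
\item each couple is covered exactly $\lambda$ times;
\item the four pairs between two distinct couples are either all uncovered, or
all covered exactly once.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H_0:=(0)$ and
$H_{j+1}:=\left(\begin{smallmatrix}H_j&\Id\\ \Id&-H_j\end{smallmatrix}\right)$.
By induction, $H:=H_\lambda$ is a symmetric signing of the adjacency matrix of
the $\lambda$-dimensional cube, and $H^2=\lambda\Id$. Index the couples
$\{p_i^+,p_i^-\}$ by the vertices $i$ of the cube. For each vertex $j$, take
the biclique
\[
\bigl(\{p_i^{H_{ij}}:H_{ij}\ne0\},\ \{p_i^{-H_{ij}}:H_{ij}\ne0\}\bigr).
\]
Then (1) and (2) are clear. Distinct vertices $i,i'$ have either no common
neighbor or two. In the latter case, $H^2=\lambda\Id$ shows that
$H_{ij}H_{i'j}$ is $1$ for one common neighbor $j$, and $-1$ for the other.
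The first biclique covers $\{p_i^+,p_{i'}^-\}$ and $\{p_i^-,p_{i'}^+\}$, and
the second covers the other two pairs.
\end{proof}

We call such a set, together with its bicliques, a \emph{block}. In each block
we single out one of the bicliques, and call it the \emph{main} biclique.

The second lemma comes within $2$ of a required multiplicity using few
bicliques. The strategy of doing so, and then finishing with about one
biclique per vertex, is that of Rohatgi, Urschel, and Wellens~\cite{RUW}.
Bicliques with a two-element side, which we use for the couples, also play a
central role in~\cite{ABH,BoHo}.

\begin{lemma}\label{Lcoarse}
Let $p\ge2$ be an integer and $q\ge p$ a prime. On any set with at most $q^2$
elements, there is a list of $(p-1)q$ bicliques that covers each pair either
$p-2$ or $p-1$ times.
\end{lemma}

\begin{proof}
Identify the elements with distinct affine functions $f$ on
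$\mathbb{F}_q=\{0,\dots,q-1\}$. For $0\le i\le p-2$ and $0\le j\le q-1$, take
the biclique $(\{f:f(i)=j\},\{f:f(i)>j\})$. A pair $\{f,g\}$ is covered once
for each $i$ with $f(i)\ne g(i)$, and $f,g$ agree in at most one point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By~\eqref{Elower}, we must realize $M[\bn]$ with $K-r$ bicliques. Relabel the
types so that $n_1$ is largest; then $n_1\ge K/k$. There are finitely many
relabelings, so the constants below may be taken to depend only on $M$.

\medskip
\emph{Step 1: arranging the vertices.}
Take $U$, $T$, and stars $(\{c_j\},Q_j)$, $j\in J$, from
Proposition~\ref{Pstars}. Let $F_j^\pm$ be the edge sets
in~\eqref{Ebalanced}. Choose a prime $q$ with $\sqrt K\le q\le2\sqrt K$, and
put $L:=(k+3)^2\mu q$. If all $n_v$ are large, then $q\ge\mu$, each
$n_v\ge|U|$, and
\begin{equation}\label{Eroom}
|U|+2^{\lambda+1}\bigl(|J|+3L\bigr)\le K/k ,
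\end{equation}
since the left side is $O(\sqrt K)$. We may therefore regard $U$ as a typed
subset of $V$, and choose $|J|+3L$ disjoint blocks among the type $1$ vertices
outside $U$. Assign one block to each star, and call the other $3L$ blocks
\emph{spare}.

A \emph{cell} is either a couple of a block, or a singleton consisting of a
vertex outside $U$ and outside all blocks. The cells partition $V\setminus U$.
We group them into $k+3$ \emph{zones}. The singletons of each type form one
zone, which may be empty. The blocks are distributed among three further zones
$Z_1,Z_2,Z_3$, each receiving $L$ spare blocks. The blocks assigned to stars
go to $Z_1$ and $Z_2$, in such a way that for every $u\in U$, each of these
two zones receives at least $\mu$ blocks of stars centered at $u$. This is
possible by Proposition~\ref{Pstars}(2). Note that all vertices in a zone have
the same type.

Our list begins with the bicliques of all the blocks. In Steps 2--4 we enlarge
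some main bicliques, always observing the following rule.
\begin{quote}
$(\dagger)$ A cell is inserted into the main biclique of a block at most once,
with all its vertices on the same side, and only if the cell and the block lie
in different zones.
\end{quote}

\emph{Step 2: the pairs within $U$.}
Let $(A_j,B_j)$ be the original main biclique of the block assigned to
$j\in J$. Enlarge it to
\[
\bigl(A_j\cup\{c_j\},\ B_j\cup Q_j\bigr).
\]
For each edge $e$ of $T$, viewed as a two-element set, add the new biclique
\[
\Bigl(e,\ \bigcup_{j:\,e\in F_j^+}B_j\ \cup\bigcup_{j:\,e\in F_j^-}A_j\Bigr).
\]
By Proposition~\ref{Pstars}(1), the pairs within $U$ are now covered
correctly.

\medskip
\emph{Step 3: the pairs between $U$ and its complement.}
Let $u\in U$. So far, $\{u,x\}$ is covered
$\one_{\{c_j\}}(u)+\deg_{F_j^+}(u)$ times if $x\in B_j$, and
$\one_{Q_j}(u)+\deg_{F_j^-}(u)$ times if $x\in A_j$. For every other
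$x\notin U$ it is uncovered. Let $I$ be a cell. By~\eqref{Ebalanced} and
Lemma~\ref{Lblock}(1), the number of further times that $\{u,x\}$ must be
covered is the same for all $x\in I$. Call it $d(u,I)$. The inequality
in~\eqref{Ebalanced} shows that $0\le d(u,I)\le\mu$.

Choose $d(u,I)$ stars centered at $u$ whose blocks lie in a zone not
containing $I$. For each chosen star $j$, insert $I$ into the side containing
$B_j$ of the main biclique of its block. The newly covered pairs are those
between $I$ and $A_j\cup\{u\}$. Do this for all $u$ and $I$. Rule $(\dagger)$
holds because each star has only one center. Now every pair meeting $U$ is
covered correctly, and no later step affects such pairs.

\medskip
\emph{Step 4: an approximate cover of the remaining pairs.}
Form an auxiliary list of bicliques on the set of cells, as follows.
\begin{itemize}
\item For each zone, of type $v$ say, apply Lemma~\ref{Lcoarse} to its cells
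with $p=m_{vv}$.
\item For every two distinct zones, of types $v$ and $w$ say, take
$\max(m_{vw}-2,0)$ copies of the biclique having these zones as its sides.
\end{itemize}
There are at most $L$ auxiliary bicliques, and each involves at most two
zones. So each can be given a spare block of its own, in one of
$Z_1,Z_2,Z_3$ that it does not involve. Insert the cells on its two sides into
the two sides of the main biclique of that block. This obeys $(\dagger)$, and
does not lengthen our list.

\medskip
\emph{Step 5: what remains to be covered.}
Each couple is covered exactly $\lambda=m_{11}$ times, by the bicliques of its
own block. Let $I\ne I'$ be cells, and let $m$ be the common value of
$m(x,x')$ for $x\in I$, $x'\in I'$. We claim that the number of further times
$\{x,x'\}$ must be covered has the form
\begin{equation}\label{Eresidual}
\rho_{I,I'}(x)+\rho_{I',I}(x'),\qquad
\rho_{I,I'}:I\to\{0,1\},\quad\rho_{I',I}:I'\to\{0,1\}.
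\end{equation}

The bicliques of the edges of $T$ cover no pair outside $U$. Cells inserted
into a common biclique in Step 3 lie on the same side. Hence $\{x,x'\}$ has so
far been covered
\[
\ell+\delta+a(x)+b(x')
\]
times, where the four terms are as follows.
\begin{itemize}
\item $\ell$ is the number of auxiliary bicliques covering $\{I,I'\}$.
\item $\delta\in\{0,1\}$ is the multiplicity in Lemma~\ref{Lblock}(3) if
$I,I'$ lie in the same block. Otherwise $\delta=0$.
\item $a(x)=1$ if $I$ lies in a block, $I'$ was inserted into the main
biclique of that block, and $x$ lies on the side opposite to $I'$. Otherwise
$a(x)=0$.
\item $b(x')$ is defined in the same way, with the two cells interchanged.
\end{itemize}
There are three cases.

Suppose $I,I'$ lie in the same zone. Then $a=b=0$ by $(\dagger)$, and
$\ell\in\{m-2,m-1\}$. The remaining multiplicity is the constant
$m-\ell-\delta\in\{0,1,2\}$, which has the form~\eqref{Eresidual}.

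Suppose they lie in different zones and $m\ge2$. Then $\ell=m-2$ and
$\delta=0$. The remaining multiplicity is $(1-a(x))+(1-b(x'))$.

Suppose they lie in different zones and $m=1$. Then $\ell=\delta=0$. Since $M$
is admissible, the cells have different types. So one of them, say $I'$, lies
in no block, and $b=0$. The remaining multiplicity is $1-a(x)$. This proves
the claim.

\medskip
\emph{Step 6: completing the list.}
Fix functions as in~\eqref{Eresidual} for every pair of cells. For each cell
$I$, add the biclique
\[
\Bigl(I,\ \bigcup_{I'\ne I}\{x'\in I':\rho_{I',I}(x')=1\}\Bigr).
\]
These bicliques cover exactly the multiplicities~\eqref{Eresidual}, and no
other pairs. Hence our list realizes $M[\bn]$.

Finally, we count. A block accounts for its own $2^\lambda$ bicliques and for
$2^\lambda$ more in Step 6, which is one per vertex. A singleton cell accounts
for one biclique. The forest $T$ accounts for $|U|-r$. The total is
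$|V\setminus U|+|U|-r=K-r$.
\end{proof}

\begin{remark}
The construction is effective. For $M=(\lambda)$ we may take $\sigma_1=1$ and
$t$ polynomial in $\lambda$, so that $|U|$ and $|J|\le\lambda|U|^2$ are
polynomial in $\lambda$. By~\eqref{Eroom}, Corollary~\ref{Cdcgp} then holds
for all $n\ge\lambda^{O(1)}4^\lambda$.
\end{remark}

We end with two cases that Theorem~\ref{Tmain} does not reach. The first
concerns matrices $M$ with zero entries or with diagonal entries equal to $1$.
For example, replace every vertex of a simple graph by a large clique, and let
$A$ be the resulting adjacency matrix. Is $\bp(A)=n_-(A)$? The second concerns
blowups with small parts and many types. Here the eigenvalue bound can fail,
and the Hoffman--Zaks problem of determining $N(K_k[(2,\dots,2)])$, discussed
in~\cite{ACGKM}, appears to need a different idea.

\begin{thebibliography}{88}

\bibitem{ABH}
N.~Alon, T.~Bohman, and H.~Huang.
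\newblock More on the bipartite decomposition of random graphs.
\newblock {\em J.\ Graph Theory}, 84:45--52, 2017.

\bibitem{ACGKM}
N.~Alon, S.M.~Cioab\u{a}, B.D.~Gilbert, J.H.~Koolen, and B.D.~McKay.
\newblock Addressing Johnson graphs, complete multipartite graphs, odd cycles,
and random graphs.
\newblock {\em Exp.\ Math.}, 30:372--382, 2021. arXiv:1808.04757.

\bibitem{BT}
S.~Baum and L.E.~Trotter, Jr.
\newblock Integer rounding and polyhedral decomposition for totally unimodular
systems.
\newblock In: {\em Optimization and Operations Research}, Lecture Notes in
Econom.\ and Math.\ Systems 157, pp.\ 15--23, Springer, 1978.

\bibitem{BoHo}
T.~Bohman and J.~Hofstad.
\newblock A critical probability for biclique partition of $G_{n,p}$.
\newblock arXiv:2206.13490, 2022.

\bibitem{dCGP}
D.~de Caen, D.A.~Gregory, and D.~Pritikin.
\newblock Minimum biclique partitions of the complete multigraph and related
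designs.
\newblock In: {\em Graphs, Matrices, and Designs}, Lecture Notes in Pure and
Appl.\ Math.\ 139, pp.\ 93--119, Dekker, 1993.

\bibitem{CK-fpsac}
P.N.~Choudhury and A.~Khare.
\newblock Blowup polynomials and delta-matroids of graphs.
\newblock Extended abstract, {\em FPSAC 2022}.

\bibitem{CK-blowup}
P.N.~Choudhury and A.~Khare.
\newblock The blowup-polynomial of a metric space: connections to stable
polynomials, graphs and their distance spectra.
\newblock arXiv:2105.12111, 2021.

\bibitem{CEMVV}
S.M.~Cioab\u{a}, R.J.~Elzinga, M.~Markiewitz, K.~Vander Meulen, and
T.~Vanderwoerd.
\newblock Addressing graph products and distance-regular graphs.
\newblock {\em Discrete Appl.\ Math.}, 229:46--54, 2017.

\bibitem{EGV}
R.J.~Elzinga, D.A.~Gregory, and K.N.~Vander Meulen.
\newblock Addressing the Petersen graph.
\newblock {\em Discrete Math.}, 286:241--244, 2004.

\bibitem{FS}
H.~Fujii and M.~Sawa.
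\newblock An addressing scheme on complete bipartite graphs.
\newblock {\em Ars Combin.}, 86:363--369, 2008.

\bibitem{GP}
R.L.~Graham and H.O.~Pollak.
\newblock On the addressing problem for loop switching.
\newblock {\em Bell System Tech.\ J.}, 50:2495--2519, 1971.

\bibitem{Huang}
H.~Huang.
\newblock Induced subgraphs of hypercubes and a proof of the Sensitivity
Conjecture.
\newblock {\em Ann.\ of Math.\ (2)}, 190:949--955, 2019.

\bibitem{KRW}
T.~Kratzke, B.~Reznick, and D.~West.
\newblock Eigensharp graphs: decomposition into complete bipartite subgraphs.
\newblock {\em Trans.\ Amer.\ Math.\ Soc.}, 308:637--653, 1988.

\bibitem{RUW}
D.~Rohatgi, J.C.~Urschel, and J.~Wellens.
\newblock Regarding two conjectures on clique and biclique partitions.
\newblock {\em Electron.\ J.\ Combin.}, 28(4), 2021.

\bibitem{Schrijver}
A.~Schrijver.
\newblock {\em Theory of Linear and Integer Programming}.
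\newblock Wiley, 1986.

\bibitem{Winkler}
P.M.~Winkler.
\newblock Proof of the squashed cube conjecture.
\newblock {\em Combinatorica}, 3:135--139, 1983.

\end{thebibliography}

\end{document}
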